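\documentclass[a4paper]{scrartcl}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\theenumi)}
\renewcommand{\phi}{\varphi}

\newcommand{\Cen}{\mathrm{Cen}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\gen}[1]{\langle #1 \rangle}

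\begin{document}

\title{Flat reflection spaces and linear sharply 3-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sharply $3$-transitive groups through the point-reflections which invert an element of order $3$. We construct non-split sharply $3$-transitive groups in which these reflections lie on a single line and all elements of order $2$ or $3$ have abelian centralizers. As a consequence, for a field $K$ of characteristic $\neq 2,3$ the group $\GL_2(K)$ contains a non-split sharply $3$-transitive group if and only if $K$ is not algebraic over a finite field. This answers two questions of Amelio and Andr\'e.
\end{abstract}

\section{Introduction}

This paper is concerned with the question of how far a linear sharply $3$-transitive group can be from the standard example $\PGL_2(K)$. The reflection spaces considered below resemble those of Clausen and Tent \cite{clausen-tent}, who study sharply $2$-transitive groups and Frobenius groups by treating a conjugacy class of involutions as the point set of a geometry. Each involution is the reflection in itself, and any two points have a unique midpoint. They show that such a \emph{mock hyperbolic reflection space} consists of a single line exactly if the ambient group splits over an abelian normal subgroup \cite[Theorem 1.1]{clausen-tent}.

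A group $G$ acting on a set $X$ is \emph{sharply $3$-transitive} if it acts regularly on the triples of distinct points. A point stabilizer $G_x$ is then sharply $2$-transitive on $X \setminus \{x\}$, and $G$ is called \emph{split} if $G_x$ has a nontrivial abelian normal subgroup. We say that $G$ has \emph{characteristic $2$} if no involution fixes two points.

After the discovery of non-split sharply $2$-transitive groups by Rips, Segev, and Tent \cite{rips-segev-tent}, the first non-split sharply $3$-transitive group was constructed by Tent \cite{tent}. Further examples are due to de la Nuez Gonz\'alez and Sullivan \cite{nuez-sullivan}. Glasner and Gulko \cite{glasner-gulko} found non-split sharply $2$-transitive subgroups of $\SL_3(\bbR)$. Recently Amelio and Andr\'e \cite{amelio-andre} embedded Tent's group into $\SL_4(\bbZ)$ and showed that $\GL_3(\bbZ)$ has no infinite sharply $3$-transitive subgroup. They also observed that in a sharply $3$-transitive subgroup of $\GL_3(\bbC)$ the elements of order $3$ have abelian centralizers. In Tent's group these centralizers contain free groups of infinite rank. This led them to ask \cite[Section 4]{amelio-andre}:
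\begin{itemize}
\item Can the elements of order $3$ in a non-split sharply $3$-transitive group have abelian centralizers?
\item Is there a non-split sharply $3$-transitive subgroup of $\GL_3(\bbC)$?
\end{itemize}

The first question has a geometric meaning. Let $G$ have characteristic $2$ and let $\tau \in G$ be a fixed point free element of order $3$. Then every point of $X$ is fixed by exactly one involution inverting $\tau$, and so $X$ becomes a space of point-reflections. If $\Cen(\tau)$ is abelian, then this space is a line with translation group $\Cen(\tau)$ (see Section~\ref{sec:reflections}). In view of \cite{clausen-tent} one might expect this to force $G$ to split. We show that it does not, and that the line can be prescribed:

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be countably infinite abelian groups. Suppose that $A$ has no involution and exactly one subgroup of order $3$, and that $B$ has exactly one involution and no element of order $3$. Then there is a non-split sharply $3$-transitive group of characteristic $2$ in which
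\begin{enumerate}
\item the centralizer of every element of order $3$ is isomorphic to $A$, and
\item the centralizer of every involution with a fixed point is isomorphic to $B$.
\end{enumerate}
\end{theorem}

The groups in this theorem are explicit amalgams, and this allows us to answer the second question already in degree $2$:

\begin{theorem}\label{thm:linear}
\begin{enumerate}
\item Let $K$ be a field of characteristic $\neq 2,3$. Then $\GL_2(K)$ contains a non-split sharply $3$-transitive group if and only if $K$ is not algebraic over a finite field.
\item Each of the groups $\GL_2(\bbZ[1/19])$, $\SL_3(\bbZ[1/19])$, and $\SO_3(\bbR)$ contains a non-split sharply $3$-transitive group.
\end{enumerate}
\end{theorem}

The degree $2$ is clearly minimal, and by \cite{amelio-andre} the ring $\bbZ[1/19]$ cannot be replaced by $\bbZ$.

The method of building an action from finite partial actions is due to Tent and Ziegler \cite{tent-ziegler} and was used in \cite{tent}. There the centralizers come with infinitely many free generators, which can be spent one at a time. An abelian centralizer offers no such supply. We therefore fix the reflection space, and with it the whole action of $\Cen(\tau)$, at the outset. What we approximate instead is a bijection between $B$ and the line with one point removed. The passage from points to reflections and the use of midpoints have parallels in \cite{clausen-tent}; no model theory is needed.

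\section{Reflection spaces in sharply 3-transitive groups}\label{sec:reflections}

Groups act on the right. In this section $G$ is a sharply $3$-transitive group of characteristic $2$ acting on an infinite set $X$. The setwise stabilizer of three points $x_0,x_1,x_2$ is a symmetric group $\gen{\sigma,\tau}$, where $\sigma$ is the involution fixing $x_0$ and $\tau$ has order $3$. An element of order $3$ is determined by any of its $3$-cycles, so all such elements are conjugate to $\tau$. We put $A = \Cen(\tau)$ and $N = A \rtimes \gen{\sigma}$.

\begin{lemma}\label{lem:regular}
\begin{enumerate}
\item $A$ acts regularly on $X \setminus \Fix(\tau)$.
\item $\Cen_A(\sigma) = \{1\}$.
\item $\Fix(\tau)$ is either empty or consists of two points interchanged by $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) We argue as in \cite[Section 4]{amelio-andre}. Let $y \notin \Fix(\tau)$. An element of $A$ which maps $x_0$ to $y$ must map $(x_0,x_0^\tau,x_0^{\tau^2})$ to $(y,y^\tau,y^{\tau^2})$. There is exactly one $g \in G$ which does so. Since $\tau^g$ and $\tau$ agree on three points, $g$ lies in $A$.

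b) The only fixed point of $\sigma$ is $x_0$. Hence $\Cen_A(\sigma)$ fixes $x_0$ and is trivial by a).

c) The set $\Fix(\tau)$ has at most two elements, and $\sigma$ permutes them without fixed points.
\end{proof}

Let $Q$ be the conjugacy class of $\sigma$ in $N$. A \emph{midpoint} of $i,j \in Q$ is an element $k \in Q$ with $i^k = j$. We need only two facts about mock hyperbolic reflection spaces. The existence of midpoints is one of their axioms \cite[Definition 2.1]{clausen-tent}. Moreover, if a uniquely $2$-divisible abelian group is extended by the inversion map, then the involutions form such a space with a single line \cite[Example 2.4]{clausen-tent}.

\begin{proposition}\label{prop:reflections}
Suppose $\tau$ has no fixed point.
\begin{enumerate}
\item Every $x \in X$ is fixed by a unique involution $\sigma_x \in N$, and $x \mapsto \sigma_x$ is an $N$-equivariant bijection from $X$ to $Q$.
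\item Any two elements of $Q$ have at most one midpoint.
\item $Q$ forms a mock hyperbolic reflection space if and only if $A$ is abelian and $2$-divisible. In this case $Q$ consists of a single line.
\end{enumerate}
\end{proposition}
\begin{proof}
a) As $A$ is regular and has index $2$ in $N$, all point stabilizers in $N$ are conjugate to $\gen{\sigma}$. Moreover, $\sigma$ has only one fixed point.

b) If $k$ and $l$ are midpoints of $\sigma_x$ and $\sigma_y$, then $kl \in A$ fixes $x$ and hence $k = l$.

c) Suppose midpoints exist and let $a \in A$. If $k$ is the midpoint of $\sigma$ and $\sigma^a$, then $\sigma k \in A$ maps $x_0$ to $x_0^a$. Thus $a = \sigma k$ is inverted by $\sigma$, and it follows that $A$ is abelian. Writing $k = \sigma^b$ with $b \in A$ we get $a = b^2$.

Conversely, suppose $A$ is abelian. Then $aa^\sigma \in \Cen_A(\sigma) = \{1\}$ for all $a \in A$. Hence $\sigma$ inverts $A$, and $A$ has no involution by Lemma~\ref{lem:regular} b). If $A$ is also $2$-divisible, we are in the situation of \cite[Example 2.4]{clausen-tent}.
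\end{proof}

Without the divisibility assumption some midpoints may be missing, but $X$ is still a line:

\begin{proposition}\label{prop:line}
Suppose $G$ is non-split and $A$ is abelian. Then $\tau$ has no fixed point and $A$ has no involution. Moreover, $X$ can be identified with $(A,+)$ in such a way that $N$ consists of the maps $x \mapsto \pm x + a$ for $a \in A$.
\end{proposition}
\begin{proof}
As in the previous proof, $\sigma$ inverts $A$ and $A$ has no involution. Assume $\Fix(\tau) = \{y,z\}$. If some $a \in A$ interchanged $y$ and $z$, then $a\sigma$ would be an involution fixing two points. Hence $A \leq G_{y,z}$. Both groups are regular on $X \setminus \{y,z\}$, so $G_{y,z} = A$ is abelian. But a $2$-transitive group with abelian point stabilizers is the one-dimensional affine group of a field \cite{kkp}. Therefore $G_y$ splits, a contradiction. Now identify $x_0^a$ with $a$.
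\end{proof}

\section{Sharply 3-transitive groups acting on a line}\label{sec:construction}

We now reverse Proposition~\ref{prop:line}. Let $A$ and $B$ be as in Theorem~\ref{thm:main}. We write $A$ additively and $B$ multiplicatively. Let $\tau \in A$ have order $3$ and let $\sigma$ be the involution of $B$. Put $N = A \rtimes \gen{\sigma}$, where $\sigma$ inverts $A$, and let $N$ act on $X = A$ by the maps $x \mapsto \pm x + a$. The stabilizer of $0$ in $N$ is $\gen{\sigma}$, and a nontrivial element of $N$ fixes at most one point. Let $F$ be the free group on $f_1,f_2,\dots$ and set
\[ G = (N *_{\gen{\sigma}} B) * F. \]

Our aim in this section is the following more precise version of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:action}
The action of $N$ on $X$ extends to a sharply $3$-transitive action of $G$. This action is non-split and of characteristic $2$, and we have $\Cen(\tau) = A$ and $\Cen(\sigma) = B$.
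\end{theorem}

\subsection{Partial actions}

We call the elements of $B \setminus \gen{\sigma}$ and the elements $f_i^{\pm 1}$ \emph{special}. A \emph{junction} is an expression $e\,n\,e'$ with $e,e'$ special and $n \in N$. It is \emph{reduced} unless
\begin{itemize}
\item $e,e' \in B$ and $n \in \gen{\sigma}$, or
\item $e \in F$, $e' = e^{-1}$, and $n = 1$.
\end{itemize}
We record the standard facts on amalgamated products which will be used (see \cite[Chapter IV]{lyndon-schupp} and \cite[Chapter I]{serre}). Part b) follows by applying a) to powers.

\begin{proposition}\label{prop:normal-form}
Let $k \geq 1$, let $e_1,\dots,e_k$ be special, and let $n_0,\dots,n_k \in N$. Suppose $e_i n_i e_{i+1}$ is reduced for $1 \leq i < k$.
\begin{enumerate}
\item $n_0 e_1 n_1 \cdots e_k n_k \notin N$.
\item If $e_k n_k e_1$ is also reduced, then $e_1 n_1 \cdots e_k n_k$ has infinite order.
\end{enumerate}
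Furthermore, every finite subgroup of $G$ is conjugate into $N$ or into $B$.
\end{proposition}

\begin{definition}
A \emph{partial action} $p$ consists of
\begin{enumerate}
\item a finite set $B_p \subseteq B$ with $B_p\sigma = B_p$ and an injection $\phi \colon B_p \to X \setminus \{0\}$ such that $\phi(\beta\sigma) = -\phi(\beta)$ for all $\beta \in B_p$ and $\tau \in \phi(B_p)$;
\item for every $i$ a finite partial injection of $X$, again denoted by $f_i$, such that all but finitely many of these are empty.
\end{enumerate}
We let $b \in B$ act partially on $X$ by $0^b = 0$ and by $\phi(\beta)^b = \phi(\beta b)$ whenever $\beta,\beta b \in B_p$. For $b \in \gen{\sigma}$ this is compatible with the action of $N$.
\end{definition}

By a \emph{triple} we mean an ordered triple of distinct points of $X$. Suppose $g$ is special or lies in $N$. If $g$ is defined on all entries of a triple $R$, then $p$ has a \emph{move} from $R$ to $R^g$ with \emph{label} $g$. The move is \emph{special} if $g$ is. A \emph{path} is a sequence of consecutive moves, and its label is the product of their labels in $G$. Paths can be reversed. Applying one permutation to the entries of all triples along a path yields a path with the same label.

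\begin{definition}
A partial action is \emph{free} if every closed path has label $1$. A closed path is \emph{reduced} if its moves have labels $e_1,n_1,\dots,e_k,n_k$, where $k \geq 1$, the $e_i$ are special, the $n_i$ lie in $N$, and all junctions $e_i n_i e_{i+1}$ are reduced, with indices read modulo $k$.
\end{definition}

\begin{lemma}\label{lem:reduced}
A partial action without reduced closed paths is free.
\end{lemma}
\begin{proof}
Otherwise choose a closed path with nontrivial label and with the least possible number $k$ of special moves. Since $N$ acts freely on triples, $k \geq 1$. A change of the starting point conjugates the label, so we may assume that the labels of the moves are $e_1,n_1,\dots,e_k,n_k$ as above. Some junction $e_i n_i e_{i+1}$ is not reduced.

If $k \geq 2$, then the three moves of this junction either cancel or can be replaced by a single move with label in $B$. This contradicts the choice of $k$. If $k = 1$, then $e_1 n_1 \in B \setminus \gen{\sigma}$ fixes a triple. This is impossible because the triple has a nonzero entry.
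\end{proof}

For example, the partial action given by $B_p = \{1,\sigma\}$, $\phi(1) = \tau$, and empty maps $f_i$ has no special moves and hence is free.

\subsection{Extending free partial actions}

We first show that a point of the line in general position makes every triple containing it rigid.

\begin{lemma}\label{lem:rigid}
Let $S \subseteq X$ be finite with $0 \in S = -S$. Then there is some $x \in X \setminus S$ with the following property. If $n \in N$ and if $R$ and $R^n$ are triples in $S \cup \{x,-x\}$, one of which has an entry $\pm x$, then $n \in \gen{\sigma}$.
\end{lemma}
\begin{proof}
For $1 \leq m \leq 4$ multiplication by $m$ has finite kernel on $A$. Hence we can choose $x$ such that $mx \notin S+S+S+S$ for these $m$.

By symmetry we may assume that $R$ has an entry $\pm x$. After replacing $n$ by $n\sigma$ if necessary, we may also assume that $n$ is a translation. Write the entries of $R$ and $R^n$ as
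\[ \epsilon_i x + s_i \quad\text{and}\quad \epsilon_i' x + s_i' \qquad (i = 1,2,3), \]
where the coefficients lie in $\{-1,0,1\}$, where $s_i,s_i' \in S$, and where the second summand is $0$ whenever the coefficient is nonzero. The difference of the $i$th entries is independent of $i$. By the choice of $x$, the integer $c = \epsilon_i' - \epsilon_i$ is then also independent of $i$.

In either triple each nonzero coefficient occurs at most once. If $c > 0$, then all $\epsilon_i \leq 0$. Hence two of the $\epsilon_i$ are $0$ and two of the $\epsilon_i'$ equal $c$, which is impossible. In the same way $c < 0$ is impossible. Thus $c = 0$. So the translation $n$ fixes the entry $\pm x$, and therefore $n = 1$.
\end{proof}

In the following proofs we extend a free partial action $p$, and we call a move \emph{new} if it is not a move of $p$. By Proposition~\ref{prop:normal-form} b), a reduced closed path in the extension must contain a new move. By Lemma~\ref{lem:reduced} it suffices to rule out such paths.

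\begin{lemma}\label{lem:easy}
Let $p$ be a free partial action.
\begin{enumerate}
\item Every $\beta \in B$ lies in the domain of $\phi$ in some free extension of $p$.
\item For every $i$, every $y \in X$ lies in the domain and in the image of $f_i$ in some free extension of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S = -S$ be a finite set containing $0$, the set $\phi(B_p)$, the domains and images of all $f_j$, and in case b) the point $y$. Choose $x$ as in Lemma~\ref{lem:rigid}.

a) Assume $\beta \notin B_p$ and put $\phi(\beta) = x$ and $\phi(\beta\sigma) = -x$. Every new move begins or ends at a triple with an entry $\pm x$. Hence a reduced closed path has a junction $e\,n\,e'$ in which the move $n$ begins or ends at such a triple. Both ends of this move lie in $S \cup \{x,-x\}$. Therefore $n \in \gen{\sigma}$ and both ends have an entry $\pm x$. But then $e,e' \in B$, and the junction is not reduced.

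b) Assume $y$ is not in the domain of $f_i$ and put $y^{f_i} = x$. As before, a reduced closed path has a junction $e\,n\,e'$ in which one end of the move $n$ contains $x$, and $n \in \gen{\sigma}$. No special move begins or ends at a triple containing $-x$, so $n = 1$. This forces $e = f_i$ and $e' = f_i^{-1}$, and again the junction is not reduced. The image of $f_i$ is enlarged in the same way.
\end{proof}

It remains to enlarge the image of $\phi$. Here the point $x$ is prescribed and need not be in general position. We call a triple \emph{symmetric} if its entries are $0,y,-y$ in some order, that is, if $0$ is one entry and is the midpoint of the other two.

\begin{proposition}\label{prop:hard}
Let $p$ be a free partial action and let $x \in X \setminus \{0\}$. Then $x$ lies in the image of $\phi$ in some free extension of $p$.
\end{proposition}
\begin{proof}
Assume $x \notin \phi(B_p)$ and put $C = B_p \cup B_p^{-1} \cup \{1,\sigma\}$. Since squaring has finite kernel on $B$, there is $\beta \in B$ such that neither $\beta$ nor $\beta^2$ is a product of four elements of $C$. Put $\phi(\beta) = x$ and $\phi(\beta\sigma) = -x$.

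We first determine the new moves. Consider a move with label $b \in B \setminus \gen{\sigma}$. It maps the two or three nonzero entries $\phi(\beta^{\epsilon_i}c_i)$ of a triple to points $\phi(\beta^{\epsilon_i'}c_i')$. Here the exponents are $0$ or $1$, the elements $c_i,c_i'$ lie in $C$, and they lie in $\gen{\sigma}$ whenever the corresponding exponent is $1$. We have
\[ b = \beta^{\epsilon_i' - \epsilon_i}\, c_i' c_i^{-1} \]
for every $i$. By the choice of $\beta$, the difference $\epsilon_i' - \epsilon_i$ is independent of $i$. If it is $0$, then all exponents are $0$ because $b \notin \gen{\sigma}$, and the move is not new. Otherwise, at one end of the move all nonzero entries lie in $\{x,-x\}$. Since $b$ commutes with $\sigma$, we see that every new move joins a triple with entries $0,x,-x$ to another symmetric triple.

Now suppose there is a reduced closed path. After reversing it if necessary, we may assume that some new move ends at a triple $R$ with entries $0,x,-x$. Follow the path from $R$ until a new move, possibly the same one, begins. We obtain a path in $p$ from $R$ to a symmetric triple $R'$, with label
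\[ g = n_1 e_2 n_2 \cdots e_j n_j \qquad (j \geq 1). \]
In the closed path this piece is preceded and followed by special moves with label in $B$.

The reflection $\sigma$ permutes the entries of $R$ and also those of $R'$. Hence $p$ has a path with label $\sigma g \sigma g^{-1}$ from $R$ to a reordering of $R$. Six reordered copies of this path form a closed path. As $p$ is free, we get $(\sigma g \sigma g^{-1})^6 = 1$.

Assume $j \geq 2$. Then $\sigma g \sigma g^{-1}$ is conjugate to
\[ e_2 n_2 \cdots e_j \,(n_j \sigma n_j^{-1})\, e_j^{-1} \cdots n_2^{-1} e_2^{-1} \,(n_1^{-1} \sigma n_1). \]
Both elements in parentheses are nontrivial. If $e_j \in B$, then $n_j \notin \gen{\sigma}$ because the closed path is reduced. In that case $n_j \sigma n_j^{-1}$ is the reflection in a point different from $0$, so it does not lie in $\gen{\sigma}$. The same argument applies to $e_2$ and $n_1$. Thus all junctions of this word, read cyclically, are reduced. By Proposition~\ref{prop:normal-form} b) it has infinite order, a contradiction.

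Therefore $j = 1$, and $g = n_1 \in N \setminus \gen{\sigma}$ maps $R$ to $R'$. Then $g \sigma g^{-1}$ is the reflection in $x$ or in $-x$, and it interchanges the other two entries of $R$. So $x$ is the midpoint of $0$ and $-x$, or $-x$ is the midpoint of $0$ and $x$. In both cases $3x = 0$. Hence $x = \pm\tau \in \phi(B_p)$, contrary to our assumption.
\end{proof}

\subsection{Transitivity on triples}

Call an increasing sequence of free partial actions \emph{exhaustive} if in its union $\phi$ is a bijection from $B$ to $X \setminus \{0\}$ and every $f_i$ is a permutation of $X$. By Lemma~\ref{lem:easy} and Proposition~\ref{prop:hard}, every free partial action is the first term of such a sequence. The union defines an action of $G$ on $X$ which extends the action of $N$, and in which $B$ fixes $0$ and is regular on $X \setminus \{0\}$.

Put $R_0 = (0,\tau,-\tau)$. Note that the six reorderings of $R_0$ lie in one $N$-orbit.

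\begin{lemma}\label{lem:limit}
The action defined by an exhaustive sequence has the following properties.
\begin{enumerate}
\item Only the identity fixes three points.
\item Every involution with a fixed point is conjugate to $\sigma$ and has exactly one fixed point.
\item If some $g \in G$ permutes the entries of a triple $R$ nontrivially, then $R$ lies in the $G$-orbit of $R_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) An element which fixes a triple is the label of a closed path in some term of the sequence.

b) Every involution is conjugate into $N$ or $B$. The involutions of $N$ with a fixed point are conjugate to $\sigma$ by translations, and $\sigma$ is the only involution of $B$. Finally, $\sigma$ fixes only $0$.

c) By a) the element $g$ has order $2$ or $3$. If it has order $2$, then it fixes an entry of $R$, and by b) we may assume $g = \sigma$. Then $R$ is symmetric, and an element of $B$ maps it to a reordering of $R_0$. If $g$ has order $3$, then it is conjugate to $\tau$ by our assumptions on $A$ and $B$. Hence we may assume that the entries of $R$ form a coset of $\gen{\tau}$. Then a translation maps $R$ to a reordering of $R_0$.
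\end{proof}

\begin{proposition}\label{prop:transitive}
Let $p$ be a free partial action and let $R$ be a triple. Then some free extension of $p$ has a path from $R$ to $R_0$.
\end{proposition}
\begin{proof}
Suppose first that $p$ has a path from $R$ to a reordering of $R$ different from $R$. Choose an exhaustive sequence starting at $p$. By Lemma~\ref{lem:limit} c), one of its terms has a path from $R$ to $R_0$.

So we may assume that every path in $p$ between reorderings of $R$ is closed. We may also assume that $p$ has no path from $R$ to $R_0$, and hence no path from a reordering of $R$ to a reordering of $R_0$. Choose $i$ such that $f_i$ is empty and define $f_i$ on the entries of $R$ by $R^{f_i} = R_0$.

Suppose the extension has a reduced closed path. After reversing it if necessary, it contains a move with label $f_i^{-1}$. The piece between this move and the next new move is a path in $p$ which begins at a reordering of $R$. It cannot end at a reordering of $R_0$. Hence it ends at a reordering of $R$, and the next new move has label $f_i$. By assumption the piece is closed, so its label is $1$. By Proposition~\ref{prop:normal-form} a) it contains no special move. Thus we have found the junction $f_i^{-1}\,1\,f_i$, which is not reduced.
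\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
There are only countably many triples. Using Lemma~\ref{lem:easy} and Propositions~\ref{prop:hard} and~\ref{prop:transitive} in turn, we find an exhaustive sequence such that every triple is joined to $R_0$ in some term. By Lemma~\ref{lem:limit} the resulting action is sharply $3$-transitive and of characteristic $2$.

The group $\Cen(\tau)$ contains $A$ and is regular on $X$ by Lemma~\ref{lem:regular}. Hence $\Cen(\tau) = A$. The group $\Cen(\sigma)$ fixes $0$, and an element of it which fixes some $x \neq 0$ also fixes $-x$ and is trivial. Since $B \leq \Cen(\sigma)$ is transitive on $X \setminus \{0\}$, we get $\Cen(\sigma) = B$.

Finally, assume that the stabilizer of $0$ has a nontrivial abelian normal subgroup $M$. Then $M$ is regular on $X \setminus \{0\}$. Fix $x \neq 0$ and suppose $m \in M$ satisfies $m^2 \neq 1$. There is $h \in G$ which fixes $0$ and $x$ and maps $x^m$ to $x^{m^{-1}}$. Then $m^h = m^{-1}$, so $h^2$ fixes $0$, $x$, and $x^m$. Thus $h$ is an involution with two fixed points, which is impossible. Therefore $M$ is an infinite elementary abelian $2$-group. But neither $N$ nor $B$ contains a Klein four-group. This contradicts Proposition~\ref{prop:normal-form}.
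\end{proof}

All elements of order $3$ are conjugate to $\tau$, and all involutions with a fixed point are conjugate to $\sigma$. Hence Theorem~\ref{thm:main} follows.

\section{Linear groups}\label{sec:linear}

We now take $A = \gen{u} \times \gen{\tau}$ and $B = \gen{v} \times \gen{\sigma}$, where $u$ and $v$ have infinite order. Put
\[ L = N *_{\gen{\sigma}} B \quad\text{and}\quad \Gamma = L * \gen{f}, \]
where $f$ has infinite order. The normal closure of $L$ in $\Gamma$ is the free product of the groups $L^{f^i}$ for $i \in \bbZ$. So $L$ and the elements $u^{f^i}$ for $i \geq 1$ generate a copy of the group $G$ of Theorem~\ref{thm:action}. It therefore suffices to embed $\Gamma$. This is done by a ping-pong argument with residue classes.

\begin{proposition}\label{prop:embedding}
Let $K$ be a field with a discrete valuation whose residue field $k$ is finite and of characteristic $\neq 2,3$. Suppose $|k| \equiv 1 \bmod 3$ and $|k| \geq 19$. Then $\Gamma$ embeds into $\GL_2(K)$ in such a way that only the identity maps to a scalar matrix.
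\end{proposition}
\begin{proof}
Let $\hat K$ be the completion of $K$. By Hensel's lemma it contains a primitive cube root of unity $\omega$. We let matrices act on row vectors and denote the line through $(x,1)$ by $x$. Put
\[ \sigma = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \qquad \tau = \begin{pmatrix} 0 & 1 \\ -1 & -1 \end{pmatrix}. \]
These matrices generate a symmetric group $S$ of order $6$ and act by $x \mapsto 1/x$ and $x \mapsto 1/(1-x)$. The orbits of $S$ on $\bbP^1(k)$ are
\[ \{0,1,\infty\}, \qquad \{-1,2,1/2\}, \qquad \{1+\omega,1+\omega^2\}, \]
and at least two regular orbits.

Choose units $r,s \in K$ such that $r + s\omega$ is nonzero and has positive valuation. Then $r + s\omega^2$ is a unit. Choose $\lambda \in K^*$ of positive valuation, and choose $a,b$ in the valuation ring of $K$ whose residues lie in different regular orbits. Now define three matrices over $K$:
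\begin{itemize}
\item $u = (r + s\tau)(r + s\tau^2)^{-1}$;
\item $v$ has eigenvectors $(1,1)$ and $(-1,1)$ with eigenvalues $\lambda$ and $\lambda^{-1}$;
\item $f$ has eigenvectors $(a,1)$ and $(b,1)$ with eigenvalues $\lambda$ and $\lambda^{-1}$.
\end{itemize}
Then $u$ commutes with $\tau$ and is inverted by $\sigma$, and $v$ commutes with $\sigma$. Hence we obtain a homomorphism $\Gamma \to \GL_2(K)$.

Let $t$ be a nontrivial power of $u$, $v$, or $f$. The two eigenvalues of $t$ have different valuations. Its eigenlines reduce to a two-element set $P_t \subseteq \bbP^1(k)$, namely to $\{1+\omega,1+\omega^2\}$, $\{1,-1\}$, or $\{a,b\}$, respectively. If a point of $\bbP^1(\hat K)$ reduces to a point outside $P_t$, then it is spanned by a combination of the two eigenvectors above with unit coefficients. Therefore its image under $t$ reduces to a point of $P_t$.

Write $g \in \Gamma \setminus S$ as $g = s_0 t_1 s_1 \cdots t_m s_m$, with $s_i \in S$, with each $t_i$ a nontrivial power of $u$, $v$, or $f$, and with $m \geq 1$ minimal. Since $S$ normalizes $\gen{u}$, the elements $t_i$ and $t_{i+1}$ are not both powers of $u$. If both are powers of $v$, then $s_i \notin \gen{\sigma}$. If both are powers of $f$, then $s_i \neq 1$. In every case the list of orbits shows
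\[ P_{t_i}^{s_i} \cap P_{t_{i+1}} = \emptyset. \]
By induction, $g$ maps every point whose reduction lies outside $P_{t_1}^{s_0^{-1}}$ to a point whose reduction lies in $P_{t_m}^{s_m}$. So at least $18$ residue classes are mapped into two, and $g$ does not act as a scalar. The nontrivial elements of $S$ are not scalar either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
a) If $K$ is not algebraic over a finite field, then it contains $\bbQ$ or $\mathbb{F}_p(T)$ with $p \geq 5$. Proposition~\ref{prop:embedding} applies to $\bbQ$ with the $19$-adic valuation. It applies to $\mathbb{F}_p(T)$ with the valuation given by an irreducible quadratic polynomial.

Conversely, if $K$ is algebraic over a finite field, then $\GL_2(K)$ is locally finite. We recall the well-known argument that a locally finite sharply $2$-transitive group $H$ splits. Suppose $g,h \in H$ have no fixed points and $gh \neq 1$ fixes a point $x$. Then $\gen{g,h}$ acts on the orbit of $x$ as a finite Frobenius group. Its kernel contains $g$ and $h$ but not $gh$, which is absurd. Hence the fixed point free elements together with $1$ form a normal subgroup. It is nontrivial, since it contains either the involutions or the products of two involutions \cite[Section 3]{clausen-tent}. So it is regular, and a regular normal subgroup of a sharply $2$-transitive group is abelian \cite{neumann}.

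b) For the $19$-adic valuation take $\omega \equiv 7$, and put $r = 5$, $s = 2$, $\lambda = 19$, $a = 3$, and $b = 4$. The regular orbits of $S$ on $\bbP^1(\mathbb{F}_{19})$ are $\{3,7,9,11,13,17\}$ and $\{4,5,6,14,15,16\}$, so this choice is allowed. We have $(5+2\tau)(5+2\tau^2) = 19$, and therefore
\[ u = \frac{1}{19}(5+2\tau)^2, \qquad v = \frac{1}{19}\begin{pmatrix} 181 & 180 \\ 180 & 181 \end{pmatrix}. \]
Moreover, $(3,1)$ and $(4,1)$ form a basis of $\bbZ^2$. Hence $u,v,f \in \SL_2(\bbZ[1/19])$ and $\Gamma \leq \GL_2(\bbZ[1/19])$. The map $g \mapsto \mathrm{diag}(g,\det(g)^{-1})$ embeds $\Gamma$ into $\SL_3(\bbZ[1/19])$.

By Proposition~\ref{prop:embedding}, $\Gamma$ also embeds into $\PGL_2(\bbC) \cong \SO_3(\bbC)$. After conjugating we may assume that the finite group $S$ lies in $\SO_3(\bbR)$. Let $T_\tau$ and $T_\sigma$ be the maximal tori containing $\tau$ and $\sigma$. Every point of the irreducible variety
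\[ V = T_\tau \times T_\sigma \times \SO_3(\bbC), \]
viewed as a choice of images for $(u,v,f)$, defines a homomorphism $\Gamma \to \SO_3(\bbC)$. One of these is injective. Hence each nontrivial element of $\Gamma$ is killed only on a proper subvariety of $V$. The real points of $V$ form a connected Zariski dense compact Lie group, so such a subvariety meets them in a null set. Since $\Gamma$ is countable, almost every real point gives an embedding into $\SO_3(\bbR)$.
\end{proof}

\section{Further remarks}

If we take $A = \bbZ(3^\infty)$ and $B = \bbZ(2^\infty)$ in Theorem~\ref{thm:main}, then by Proposition~\ref{prop:reflections} the involutions inverting $\tau$ form a mock hyperbolic reflection space in the full sense of \cite{clausen-tent}. It consists of a single line and can be identified with the whole permutation domain, and yet the group is non-split.

Glasner and Gulko \cite{glasner-gulko} showed that $\SL_2(K)$ has no non-split sharply $2$-transitive subgroup. This does not conflict with Theorem~\ref{thm:linear}, since our involutions have determinant $-1$.

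Our results leave the following open. In characteristic $2$ or $3$ one of the matrices $\sigma,\tau$ is unipotent, and its centralizer no longer provides the groups required in Theorem~\ref{thm:main}. Moreover, the proof of Proposition~\ref{prop:transitive} uses infinitely many free generators.

\begin{question}
\begin{enumerate}
\item Does Theorem~\ref{thm:linear} a) hold for fields of characteristic $2$ or $3$?
\item Does $\GL_2(\bbQ)$ contain a finitely generated non-split sharply $3$-transitive group? Is the group $\Gamma$ of Section~\ref{sec:linear} an example?
\end{enumerate}
\end{question}

\end{document}
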